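\documentclass[12pt]{article}

\usepackage{latexsym}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the growth estimate for subsolutions to fully nonlinear equations in halfspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Lundstr\"om's lower growth estimate for viscosity subsolutions of
$$
F(x,u,Du,D^2u)=0
$$
in halfspaces. The estimate is read off from a single maximum point, where the equation reduces to one scalar inequality. No barrier has to be tuned or lifted, no comparison lemma is used, and one computation serves both signs of the gradient term. We also cover two cases that the statement allows but the earlier proofs do not reach: discontinuous ellipticity bounds, and vanishing solutions of the associated ordinary differential equation. An example shows that in the second case the growth need not be strict.
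\end{abstract}

\section{Introduction}

\noindent
This note concerns subsolutions of the fully nonlinear equation
\begin{align}\label{eq:main}
F(x,u,Du,D^2u)=0 \tag{$\star$}
\end{align}
in the halfspace $\mathbb{R}^n_+=\{x\in\mathbb{R}^n: x_n>0\}$, $n\geq 1$. The real function $F$ is defined on $\mathbb{R}^n\times\mathbb{R}\times\mathbb{R}^n\times\mathbb{S}^n$, where $\mathbb{S}^n$ denotes the symmetric matrices with their usual order. We work under the hypotheses of Lundstr\"om \cite{L22}:
\begin{itemize}
\item[] $F(x,u,p,X)$ is nondecreasing in $u$ and nonincreasing in $X$, and
\begin{align}\label{eq:growth}
-F(x,0,p,X)\leq \Phi(|x|,|p|)+\Lambda(x_n)\operatorname{Tr}X^+-\lambda(x_n)\operatorname{Tr}X^-, \tag{$\star\star$}
\end{align}
where $X^\pm$ are the positive and negative parts of $X$. The function $\Phi(t,s)$ is continuous on $[0,\infty)^2$ and nonincreasing in $t$. The bounds $0<\lambda\leq\Lambda$ are defined on $[0,\infty)$, with $\lambda$ nonincreasing and $\Lambda$ nondecreasing.
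\item[] Either $\Phi\geq0$ everywhere or $\Phi\leq 0$ everywhere, and, with $1/0=\infty$,
\begin{align}\label{eq:osgood}
\int_0^\epsilon\frac{ds}{|\Phi(t,s)|}=\infty\quad\text{for all }\epsilon,t>0. \tag{$\star\star\star$}
\end{align}
\end{itemize}
The order $\lambda\leq\Lambda$ is the usual convention for Pucci operators. It appears in \cite{L22} with the definition of these operators, and in \cite{DLO26} among the hypotheses.

The main theorem of \cite{L22} bounds the growth of a subsolution from below by solutions of a first order ODE. Its proof builds a radial strict supersolution, separately for each sign of $\Phi$, and then varies the initial value of the ODE and an additive constant until this barrier fits. The simplest proof we know of is the recent one by D\"uzg\"un--Lundstr\"om--Olofsson \cite{DLO26}, who treat a more general equation. They keep the initial value fixed and lift the barrier by a constant. A first comparison shows that the constant is nonnegative, and a second gives the estimate. Their barrier lemma still has two cases.

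We take the radial function from \cite{L22} and the fixed initial value from \cite{DLO26}. The simplification comes from two observations.
\begin{itemize}
\item[{\bf (1)}] All coefficients in \eqref{eq:growth} can be moved to the radial variable \emph{before} the ODE is inserted. What remains is one scalar inequality, which the ODE implies for both signs of $\Phi$ for the same reason. This removes the two cases of the barrier lemma and the estimates of quotients of $\lambda$ and $\Lambda$.
\item[{\bf (2)}] It suffices to locate one maximum point of the difference between the subsolution and the radial function. This replaces the lifting constant, the argument for its sign and both comparisons.
\end{itemize}
The whole argument then consists of Lemma \ref{le:max} and Step 1 in the proof of Theorem \ref{th:main}, provided that $\lambda,\Lambda$ are continuous and the solution of the ODE is positive. Both earlier proofs use these two properties, and \cite{DLO26} assumes them. They do not follow from the hypotheses above, so we remove them in Steps 2 and 3. In Section \ref{sec:further} we discuss strict monotonicity and show that the short argument also proves the theorem of \cite{DLO26}.

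Growth theorems of this kind go back to Phragm\'en--Lindel\"of \cite{PL08}. Gilbarg \cite{G52} and Serrin \cite{S54} treated second order elliptic equations, Lindqvist \cite{L85} the $p$-Laplace equation, and Capuzzo-Dolcetta--Vitolo \cite{CDV07} fully nonlinear equations. Lemma \ref{le:max} follows the classical pattern of Hadamard's three circles theorem, see Protter--Weinberger \cite{PW67}. Cutr\`i--Leoni \cite{CL00} carried that pattern over to Pucci operators by means of the eigenvalues of a radial Hessian, and Leoni \cite{Le11} gave a version in halfspaces. The test function in Step 3 is a variant of the standard construction from an Osgood condition, see Julin \cite{J15} and Lundstr\"om--Olofsson--Toivanen \cite{LOT20}.

\subsection*{Preliminaries}

Subsolutions are understood in the viscosity sense \cite{CIL92}: $u$ is upper semicontinuous, and $F(x,u(x),D\varphi(x),D^2\varphi(x))\leq0$ whenever $\varphi$ is $C^2$ near $x$ and $u-\varphi$ has a local maximum at $x$. Continuity of $F$ is not needed. For $a\in\mathbb{R}$ put
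$$
\ell_t(a)=\Lambda(t)a^+-\lambda(t)a^-=\max\{\Lambda(t)a,\lambda(t)a\}.
$$
This function is nondecreasing in $t$. In $a$ it is convex, with slope at least $\lambda(t)$. At a maximum point $x$ as above with $u(x)\geq0$, the monotonicity of $F$ and \eqref{eq:growth} give
\begin{align}\label{eq:test}
0\leq\Phi(|x|,|D\varphi(x)|)+\sum_{i=1}^n\ell_{x_n}(a_i),
\end{align}
where $a_1,\dots,a_n$ are the eigenvalues of $D^2\varphi(x)$. The equation enters the proof only through \eqref{eq:test}.

\section{Estimating growth from a single maximum point}
\label{sec:res}

Let $\mu=\lambda$ if $\Phi\geq0$, and $\mu=\Lambda$ otherwise. For $\nu>0$ and $K\geq0$ consider
\begin{align}\label{eq:ODE}
f'=-\frac{\Phi(t,f)}{\mu(t)}-K\frac{\Lambda(t)}{\lambda(t)}f,\qquad f(0)=\nu.
\end{align}
A solution is a nonnegative, locally absolutely continuous function satisfying \eqref{eq:ODE} almost everywhere. It is $C^1$ if $\lambda$ and $\Lambda$ are continuous. Fix a nondecreasing function $\gamma(R)>0$. As in \cite{L22}, $f_\nu$ is a solution on $[0,\infty)$ with $K=0$, and $f_{\nu,R}$ is a solution on $[0,R]$ with $K=n/\gamma(R)$. If solutions are not unique, any choice will do.

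When $\Phi\leq0$ we have $f'\geq-Cf$ on bounded intervals, so solutions are positive. When $\Phi\geq0$ they are nonincreasing. If such a solution first vanishes at $T$, then $-\lambda(T)f'\leq\Phi(T/2,f)+K\Lambda(T)f$ on $(T/2,T)$. Adding $\kappa>0$ on the right, separating variables and letting $\kappa\to0$ gives
\begin{align}\label{eq:vanish}
\int_0^{f(T/2)}\frac{ds}{\Phi(T/2,s)+K\Lambda(T)s}\leq\frac{T}{\lambda(T)}.
\end{align}
For $K=0$ this contradicts \eqref{eq:osgood}. Hence $f_\nu>0$ in all cases.

Let $e_n=(0,\dots,0,1)$ and define
$$
\Xi_R(x)=|x+\gamma(R)e_n|-\gamma(R),\qquad D(R)=\{x\in\mathbb{R}^n_+:\Xi_R(x)<R\}.
$$
The triangle inequality shows that
\begin{align}\label{eq:geom}
x_n\leq\Xi_R(x)\leq|x|,\qquad\text{and}\qquad\Xi_R\leq\Xi_r\quad\text{for }r<R.
\end{align}
In particular, $D(r)\subset D(R)$ for $r<R$. From now on $u$ is a subsolution of \eqref{eq:main} in $\mathbb{R}^n_+$ with
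\begin{align}\label{eq:bc}
\limsup_{x\to y}u(x)\leq0\quad\text{for every }y\in\partial\mathbb{R}^n_+.
\end{align}
We set $u=0$ on $\partial\mathbb{R}^n_+$, which keeps $u$ upper semicontinuous, and write
$$
M(R)=\max_{\partial D(R)}u,\qquad M'(R)=\liminf_{r\uparrow R}\frac{M(R)-M(r)}{R-r}.
$$

\begin{theorem}\label{th:main}
Assume \eqref{eq:growth} and \eqref{eq:osgood}, and let $u$ be a subsolution of \eqref{eq:main} in $\mathbb{R}^n_+$ satisfying \eqref{eq:bc}. Then $M$ is nondecreasing. If $\nu>0$ and
\begin{align}\label{eq:start}
u(\bar x)\geq\int_0^{|\bar x|}f_\nu(t)\,dt\quad\text{for some }\bar x\in\mathbb{R}^n_+,
\end{align}
then $M'(R)\geq f_{\nu,R}(R)$ for every $R>|\bar x|$, and consequently
\begin{align}\label{eq:liminf}
\liminf_{R\to\infty}\frac{M'(R)}{f_\nu(R)}\geq\liminf_{R\to\infty}\frac{f_{\nu,R}(R)}{f_\nu(R)}.
\end{align}
Moreover, whenever $R>|\bar x|$ and $f_{\nu,R}(R)>0$,
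\begin{align}\label{eq:incr}
M(R)-M(r)\geq\int_r^Rf_{\nu,R}(t)\,dt>0\quad\text{for }0<r<R.
\end{align}
\end{theorem}

For $\bar x$ on the $x_n$-axis this is \cite[Theorem 2.1]{L22}. There $M$ is said to be increasing. We show in Section \ref{sec:further} that this must in general be read as nondecreasing, while \eqref{eq:incr} gives strict increase for all the equations treated in \cite{L22}.

The alternative in \cite{L22} is also retained: either $u\leq0$, or \eqref{eq:start} holds for all small $\nu$. Indeed, $f_\nu\to0$ uniformly on every interval $[0,T]$ as $\nu\to0$. This is clear if $\Phi\geq0$. If $\Phi\leq0$, it follows from \eqref{eq:osgood}, since $f_\nu$ is nondecreasing and $\int_\nu^{f_\nu(T)}|\Phi(T,s)|^{-1}ds\leq T/\Lambda(0)$.

The following lemma contains the estimate. It uses neither \eqref{eq:osgood} nor the sign of $\Phi$.

\begin{lemma}\label{le:max}
Let $R>0$ and $\gamma=\gamma(R)$, and let $f\in C^1([0,R])$ be positive with
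\begin{align}\label{eq:scalar}
\Phi(t,f)+\ell_t(f')+\frac{n-1}{\gamma}\Lambda(t)f<0\quad\text{on }(0,R).
\end{align}
Put $h(t)=\int_0^tf$. If $u(\bar x)>h(|\bar x|)$ for some $\bar x\in\mathbb{R}^n_+$ with $|\bar x|<R$, then
$$
M(R)-M(r)\geq h(R)-h(r)\quad\text{for }0<r<R.
$$
\end{lemma}

\noindent
{\bf Proof of Lemma \ref{le:max}.}
Let $x$ be a maximum point of $w=u-h(\Xi_R)$ on $\overline{D(R)}$, and put $t=\Xi_R(x)$. By \eqref{eq:geom} we have $w(x)\geq w(\bar x)>0$. Thus $u(x)>0$, and so $x_n>0$.

Suppose that $t<R$. The function $h(\Xi_R)$ is radial about $-\gamma e_n$. At $x$ its gradient has length $f(t)$, and its Hessian has the eigenvalues $f'(t)$ and, $n-1$ times, $f(t)/(t+\gamma)$. Since $x_n\leq t\leq|x|$, we may replace both $|x|$ and $x_n$ by $t$ in \eqref{eq:test}. This gives
$$
0\leq\Phi(t,f(t))+\ell_t(f'(t))+\frac{n-1}{t+\gamma}\Lambda(t)f(t),
$$
contrary to \eqref{eq:scalar}. Hence $t=R$. Every $y\in\partial D(r)$ has $\Xi_R(y)\leq r$ by \eqref{eq:geom}, and therefore
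$$
u(y)-h(r)\leq w(y)\leq w(x)\leq M(R)-h(R).
$$
Now take the maximum over $y$. $\hfill\Box$\\

\noindent
{\bf Proof of Theorem \ref{th:main}.}

\smallskip\noindent
{\it Step 1: The estimate.}
Let $R>|\bar x|$, $\gamma=\gamma(R)$, $K=n/\gamma$ and $f=f_{\nu,R}$. Suppose that $f(R)>0$, so that $f>0$ on $[0,R]$. The choice of $\mu$ means precisely that $\ell_t(-\Phi/\mu)=-\Phi$. As $\ell_t$ has slope at least $\lambda(t)$, equation \eqref{eq:ODE} gives, almost everywhere,
\begin{align}\label{eq:odeineq}
\Phi(t,f)+\ell_t(f')+\frac n\gamma\Lambda(t)f\leq0.
\end{align}
The difference $f_\nu-f$ vanishes at $0$, and near each of its zeros its derivative
$$
\frac{\Phi(t,f)-\Phi(t,f_\nu)}{\mu(t)}+K\frac{\Lambda(t)}{\lambda(t)}f
$$
is positive. So $f<f_\nu$ on $(0,R]$, and \eqref{eq:start} yields $u(\bar x)>\int_0^{|\bar x|}f$. If $\lambda$ and $\Lambda$ are continuous, then $f\in C^1$, inequality \eqref{eq:odeineq} implies \eqref{eq:scalar}, and Lemma \ref{le:max} gives \eqref{eq:incr}.

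\smallskip\noindent
{\it Step 2: Jumps in $\lambda$ and $\Lambda$.}
In general, continue $f$ slightly beyond $R$ as a positive linear function, with slope so negative that \eqref{eq:odeineq} persists. The averages $g(t)=\epsilon^{-1}\int_t^{t+\epsilon}f$ are $C^1$ and tend to $f$ uniformly on $[0,R]$ as $\epsilon\to0$. Jensen's inequality, the monotonicity of $\ell_t$ and $\Lambda(t)$ in $t$, and \eqref{eq:odeineq} give
$$
\ell_t(g'(t))\leq\frac1\epsilon\int_t^{t+\epsilon}\ell_s(f'(s))\,ds\leq-\Phi(t,g(t))-\frac n\gamma\Lambda(t)g(t)+o(1),
$$
uniformly on $[0,R]$. Since $\Lambda g/\gamma$ stays bounded away from zero, $g$ satisfies the hypotheses of Lemma \ref{le:max} for small $\epsilon$. Letting $\epsilon\to0$ gives \eqref{eq:incr}.

\smallskip\noindent
{\it Step 3: Monotonicity, and the case $f_{\nu,R}(R)=0$.}
Let $R>0$ be arbitrary and put $S=\max_{\overline{D(R)}}u$. We claim that $S=M(R)$. If not, choose $\epsilon>0$ with $S-\epsilon R>M(R)\geq0$. Then
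$$
E=\{x\in\overline{D(R)}:u(x)\geq S-\epsilon R\}
$$
is a compact subset of $D(R)$, so $|x|\geq\delta$ on $E$ for some $\delta>0$. Write $\Phi^+=\max\{\Phi,0\}$. By \eqref{eq:osgood} and monotone convergence there is $\kappa>0$ so small that
$$
\lambda(R)\int_{g(t)}^\epsilon\frac{ds}{\Phi^+(\delta,s)+\kappa}=t
$$
defines a $C^1$ function $g:[0,R]\to(0,\epsilon]$. It satisfies $\lambda(R)g'=-\Phi^+(\delta,g)-\kappa$. The function $\varphi(x)=\int_0^{x_n}g$ takes values in $[0,\epsilon R]$, so the maximum of $u-\varphi$ over $\overline{D(R)}$ is attained at some $x\in E$. There \eqref{eq:test} gives
$$
0\leq\Phi(\delta,g(x_n))+\lambda(R)g'(x_n)\leq-\kappa,
$$
a contradiction. Thus $S=M(R)$, and $M$ is nondecreasing because the sets $D(R)$ are nested.

For $R>|\bar x|$ we now have $M'(R)\geq f_{\nu,R}(R)$: by monotonicity if $f_{\nu,R}(R)=0$, and by \eqref{eq:incr} otherwise. Dividing by $f_\nu(R)>0$ proves \eqref{eq:liminf}. $\hfill\Box$

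\section{Strict monotonicity and more general equations}
\label{sec:further}

In \cite{L22}, positivity of $f_{\nu,R}$, and with it strict increase of $M$, is attributed to \eqref{eq:osgood}. We first confirm this for the usual gradient terms and then show that it can fail. The last subsection returns to \cite{DLO26}.

\subsection*{The case of $\Phi$ nonpositive, or monotone near $s=0$}

We have seen that $f_{\nu,R}>0$ if $\Phi\leq0$. Suppose that $\Phi\geq0$ and that each $\Phi(t,\cdot)$ is nondecreasing near $0$. This includes $C(t)s^k$, $k\geq1$, and $C(t)s|\log s|$. If $f_{\nu,R}$ vanished, then by \eqref{eq:vanish} the function $1/(\phi(s)+cs)$ would be integrable at $0$, where $\phi=\Phi(T/2,\cdot)$ and $c=K\Lambda(T)$. By monotonicity,
$$
\frac{s}{\phi(s)+cs}\leq\int_0^s\frac{d\sigma}{\phi(\sigma)+c\sigma}\to0\quad\text{as }s\to0.
$$
Then $\phi(s)\geq cs$ for small $s$, so $1/\phi$ is integrable at $0$ as well, contrary to \eqref{eq:osgood}. In both cases, therefore, \eqref{eq:incr} holds for every $R>|\bar x|$.

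\subsection*{The case of oscillating $\Phi$: a counterexample}

Let $n=2$ and $\lambda=\Lambda=\gamma=1$. Put $\psi(\rho)=(14-\rho)\big(\sin\frac1{14-\rho}\big)^+$ for $\rho<14$ and $\psi(\rho)=0$ otherwise, and let $q(\rho)=\int_\rho^\infty\psi$. The function $q(\rho)/\rho$ maps $(0,14]$ strictly decreasingly onto $[0,\infty)$. Hence
$$
\Phi\big(q(\rho)/\rho\big)=\psi(\rho)/\rho
$$
defines a continuous function $\Phi=\Phi(s)\geq0$ with $\Phi(0)=0$. It vanishes on intervals arbitrarily close to $0$, so \eqref{eq:osgood} holds. The operator $F=-\operatorname{Tr}X-\Phi(|p|)$ satisfies \eqref{eq:growth}. With $L=q(12)/12$ define
$$
v(x)=\int_{13}^{|x+12e_2|}\frac{q(\rho)}\rho\,d\rho,\qquad z(x)=Lx_2(|x|^2-16).
$$
Then $\Delta v+\Phi(|Dv|)=0$ and $\Delta z=8Lx_2$, so both are classical subsolutions in $\mathbb{R}^2_+$. We have $|Dv|\leq L$ there, and $v(x_1,0)\leq0$ for $|x_1|\leq5$. Thus $v\leq Lx_2\leq z$ on the semicircle $|x|=5$. Let
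$$
u=\max\{v,z\}\quad\text{for }|x|<5,\qquad u=z\quad\text{for }|x|\geq5.
$$
This function is continuous and vanishes on $\partial\mathbb{R}^2_+$. At every point it is touched from below, locally, by $v$ or by $z$, so it is a viscosity subsolution.

Put $b=\int_{13}^{14}q(\rho)\rho^{-1}d\rho>0$. Then $v\leq b$, with equality at $(0,R)$ for $R\geq2$. Also $z\leq0$ on $\overline{D(3)}$, which lies in $\{|x|\leq4\}$. Consequently
$$
M(R)=b\quad\text{for }2\leq R\leq3,
$$
although \eqref{eq:start} holds with $\bar x=(0,2)$ and $\nu=b/2$. So \eqref{eq:growth} and \eqref{eq:osgood} do not force $M$ to increase strictly beyond $\bar x_n$, and the condition $f_{\nu,R}(R)>0$ cannot be dropped from the strict inequality in \eqref{eq:incr}.

\subsection*{The case of $\Phi$ depending on $u$}

In \cite[Theorem 1.1]{DLO26} the bound \eqref{eq:growth} is imposed on $-F(x,\sigma,p,X)$ for $\sigma\geq0$, with $\Phi(\tau,\sigma,|p|)$ on the right. Either $\tau=|x|$ and $\Phi$ is nonincreasing in $\tau$, or $\tau=x_n$ and $\Phi$ is nondecreasing in $\tau$. The ODE contains $\Phi(t,h,f)$ with $h=\int_0^tf$. Continuity of $\lambda$ and $\Lambda$, positivity of $f=f_{\nu,R}$ on $(0,R)$, and the inequality $h(t)<\int_0^tf_\nu$ there, are all assumed.

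The proof above carries over. At the maximum point in Lemma \ref{le:max} we have $u(x)>h(t)\geq0$, so the monotonicity of $F$ lets us take $\sigma=h(t)$. Since $x_n\leq t\leq|x|$, either assumption on $\tau$ gives $\Phi(\tau,h,f)\leq\Phi(t,h,f)$. Finally, \eqref{eq:odeineq} holds with $\Phi(t,h,f)$ for the same reason as before. This yields \eqref{eq:incr}, and hence that theorem, without Steps 2 and 3.

\begin{thebibliography}{99}

\bibitem{CDV07}
Capuzzo-Dolcetta I., Vitolo A.,
\emph{A qualitative Phragm\'en--Lindel\"of theorem for fully nonlinear elliptic equations},
J. Differential Equations {\bf 243} (2007), 578--592.

\bibitem{CIL92}
Crandall M. G., Ishii H., Lions P.-L.,
\emph{User's guide to viscosity solutions of second order partial differential equations},
Bull. Amer. Math. Soc. {\bf 27} (1992), 1--67.

\bibitem{CL00}
Cutr\`i A., Leoni F.,
\emph{On the Liouville property for fully nonlinear equations},
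Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 17} (2000), 219--245.

\bibitem{DLO26}
D\"uzg\"un F. G., Lundstr\"om N. L. P., Olofsson M.,
\emph{Growth of subsolutions to fully nonlinear equations in halfspaces II},
arXiv:2611.27902 (2026).

\bibitem{G52}
Gilbarg D.,
\emph{The Phragm\'en--Lindel\"of theorem for elliptic partial differential equations},
J. Rational Mech. Anal. {\bf 1} (1952), 411--417.

\bibitem{J15}
Julin V.,
\emph{Generalized Harnack inequality for nonhomogeneous elliptic equations},
Arch. Ration. Mech. Anal. {\bf 216} (2015), 673--702.

\bibitem{Le11}
Leoni F.,
\emph{Explicit subsolutions and a Liouville theorem for fully nonlinear uniformly elliptic inequalities in halfspaces},
arXiv:1111.1083 (2011).

\bibitem{L85}
Lindqvist P.,
\emph{On the growth of the solutions of the differential equation $\nabla\cdot(|\nabla u|^{p-2}\nabla u)=0$ in $n$-dimensional space},
J. Differential Equations {\bf 58} (1985), 307--317.

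\bibitem{L22}
Lundstr\"om N. L. P.,
\emph{Growth of subsolutions to fully nonlinear equations in halfspaces},
J. Differential Equations {\bf 320} (2022), 143--173. Our comments refer to the version arXiv:2101.09726.

\bibitem{LOT20}
Lundstr\"om N. L. P., Olofsson M., Toivanen O.,
\emph{Strong maximum principle and boundary estimates for nonhomogeneous elliptic equations},
arXiv:2005.03338 (2020).

\bibitem{PL08}
Phragm\'en E., Lindel\"of E.,
\emph{Sur une extension d'un principe classique de l'analyse et sur quelques propri\'et\'es des fonctions monog\`enes dans le voisinage d'un point singulier},
Acta Math. {\bf 31} (1908), 381--406.

\bibitem{PW67}
Protter M. H., Weinberger H. F.,
\emph{Maximum Principles in Differential Equations},
Prentice-Hall, Englewood Cliffs, NJ, 1967.

\bibitem{S54}
Serrin J.,
\emph{On the Phragm\'en--Lindel\"of principle for elliptic differential equations},
J. Rational Mech. Anal. {\bf 3} (1954), 395--413.

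\end{thebibliography}

\end{document}
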